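\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Partial Regularity for the Landau Equation: a Short Proof]{A Short Proof of Partial Regularity in Time\\ for the Space Homogeneous\\ Landau--Coulomb Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golse, Gualdani, Imbert and Vasseur proved that the singular times of Villani's solutions of the Landau--Coulomb equation form a set of Hausdorff dimension at most $\tfrac12$. We deduce this theorem, and the same bound for the box dimension, from one differential inequality for the entropy truncated at a moving level.
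\end{abstract}


\maketitle

\section{Introduction}

This note deals with nonnegative weak solutions $f\equiv f(t,v)$ of the space homogeneous Landau equation with Coulomb potential
\begin{equation}\label{LC}
\partial_tf(t,v)=\Div_v\int_{\bR^3}a(v-w)\big(f(t,w)\nabla_vf(t,v)-f(t,v)\nabla_wf(t,w)\big)\,dw\,,
\end{equation}
where $v\in\bR^3$ and
$$
a(z):=\frac1{|z|}\left(I-\frac{z\otimes z}{|z|^2}\right).
$$
Expanding the divergence gives $\partial_tf=(a\star f):\nabla^2_vf+8\pi f^2$, and the quadratic term raises the question of whether $f$ stays bounded.

Villani \cite{Villani} obtained global weak solutions of \eqref{LC}, called H-solutions, as limits of smooth solutions of a regularized equation. Golse, Gualdani, Imbert and Vasseur \cite{GGIV} showed that the set of times at which such a limit is unbounded has Hausdorff dimension at most $\tfrac12$. They first prove a truncated entropy inequality, building on Desvillettes' estimates \cite{Desv}, and carry it to the limit by strong compactness. A De Giorgi iteration, a second iteration over scales and a Vitali covering then give the result. A version local in $(t,v)$ can be found in \cite{GIJV}. The analogous theorem for the Boltzmann equation is proved in \cite{GIS}, by a Riccati inequality for approximate $L^p$ norms followed by a separate $L^p$ to $L^\infty$ estimate.

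Guillen and Silvestre \cite{GS} have since proved that the Fisher information decreases along smooth solutions of \eqref{LC}, which therefore do not blow up. This has led to global smooth solutions for rough data \cite{DGGL,Ji}, and to an a priori $L^\infty$ bound for smooth solutions in terms of mass, energy and entropy \cite{Xu}. See also \cite{Tabary} for weak-strong uniqueness. These results go well beyond partial regularity. As a route to the theorem of \cite{GGIV}, however, they require lifting the equation to $\bR^6$, a Bakry--\'Emery type inequality on the sphere, a passage from Fisher information to $L^\infty$, and a transfer to Villani's solutions.

Our purpose is to give a direct proof. Apart from Villani's construction and elementary real analysis, it uses only the Sobolev inequality. It involves no iteration, no covering lemma, no strong compactness, and neither the estimates of \cite{Desv} nor the monotonicity of \cite{GS}. We write $\jv:=(1+|v|^2)^{1/2}$.

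\smallskip
\noindent
\textbf{Main Theorem.} \textit{Let $f_{in}\ge0$ satisfy}
\begin{equation}\label{Data}
\int_{\bR^3}\big(\jv^k+|\ln f_{in}(v)|\big)f_{in}(v)\,dv<\infty\quad\textit{ for all }k>3\,,
\end{equation}
\textit{and let $f$ be any H-solution of \eqref{LC} with initial data $f_{in}$ produced by Villani's approximation scheme. Then the set of singular times of $f$ has Hausdorff dimension at most $\tfrac12$. Its intersection with any bounded interval has upper box dimension at most $\tfrac12$.}

\smallskip
Condition \eqref{Data} is the hypothesis of Theorem 2.4 in \cite{GGIV}, the precise form of the main theorem of that paper. (Numbered references to \cite{GGIV} are to the preprint of June 2019.)

\section{Main Results}

We begin with the scheme of \cite{Villani}, in the form used in section 3 of \cite{GGIV}. We may assume that $f_{in}\not=0$. For $n\ge1$, set
$$
a_n(z):=\min(n|z|,1)\,a(z)\,,\qquad f^n(0,v):=\zeta_n\star(\xi_nf_{in})(v)+\tfrac1ne^{-|v|^2/2}\,,
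$$
where $\xi_n$ is a smooth cutoff at $|v|\simeq n$ and $\zeta_n$ is a mollifier at scale $1/n$. Let $f^n$ solve
\begin{equation}\label{LCn}
\partial_tf^n=\tfrac1n\Delta_vf^n+\Div_v\big((a_n\star f^n)\nabla_vf^n-f^n\,(a_n\star\nabla_vf^n)\big)\,.
\end{equation}
(A constant factor in front of $a_n$, such as the $1/8\pi$ in \cite{GGIV}, does not affect the argument.) The functions $f^n$ are smooth, positive and rapidly decaying in $v$. Their mass is constant, their entropy is nonincreasing, and $\int|v|^2f^ndv$ grows at the rate $\tfrac6n\int f^ndv$. Consequently, for each $T>0$, there are $m_0,L>0$ such that
\begin{equation}\label{Hydro}
\int_{\bR^3}f^n(t,v)\,dv\ge m_0\,,\qquad\int_{\bR^3}\big(\jv^2+\ln_+f^n(t,v)\big)f^n(t,v)\,dv\le L
\end{equation}
for all $n\ge1$ and $t\in[0,T]$. By \eqref{Data}, each moment of $f^n(0,\cdot)$ is bounded uniformly in $n$. The solutions in the Main Theorem are the weak $L^1$ limits of subsequences of $f^n$. We need nothing else from the construction.

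\begin{Def}
A time $\tau>0$ is singular for $f$ if $f\notin L^\infty((\tau-\eps,\tau)\times\bR^3)$ for every $\eps\in(0,\tau)$. We denote by $\bS[f]$ the set of singular times.
\end{Def}

Fix $q\in(\tfrac65,2)$, define $q^*$ by $\frac1{q^*}=\frac1q-\frac13$, and set
$$
s:=\frac{q}{5q-6}\,.
$$
Let $h_+(z):=z\ln_+z-(z-1)_+$. To a function $f\ge0$ and a level $\ka>0$ we attach the three quantities
$$
H(t,\ka):=\int_{\bR^3}\ka\,h_+\!\left(\frac{f(t,v)}\ka\right)dv\,,\qquad G(t,\ka):=\int_{\bR^3}(f(t,v)-\ka)_+\,dv\,,
$$
$$
E(t,\ka):=\big\|(f(t,\cdot)^{1/q}-\ka^{1/q})_+\big\|^2_{L^{q^*}(\bR^3)}\,.
$$
All three are nonincreasing in $\ka$. If they are finite at one level, they are continuous at all higher levels, and there
\begin{equation}\label{dHdk}
\partial_\ka H(t,\ka)=-\frac{G(t,\ka)}\ka\,.
\end{equation}

\begin{Def}
Let $K\ge1$. A measurable function $f\ge0$ on $(0,T)\times\bR^3$ is $(q,K)$-admissible if $H(\cdot,K)$ and $G(\cdot,K)$ belong to $L^1(0,T)$, if $\int_0^TE(t,K)\,dt\le K$, and if
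\begin{equation}\label{TE}
\partial_tH(t,\ka)+\tfrac1KE(t,\ka)\le K\ka\,G(t,\ka)\quad\text{ in }\cD'(0,T)\,,\text{ for each }\ka\ge K\,.
\end{equation}
\end{Def}

Inequality \eqref{TE} is the truncated entropy inequality of \cite{GGIV}, weakened by the Sobolev embedding. The functional $H$ goes back to Goudon and Vasseur \cite{GV}. We only need \eqref{TE} for the smooth approximations.

\begin{Prop}\label{P-Adm}
For each $T>0$ and $q\in(\tfrac65,2)$, there is $K\ge1$ such that all the functions $f^n$ are $(q,K)$-admissible on $(0,T)\times\bR^3$.
\end{Prop}

The cancellation which produces the right hand side of \eqref{TE}, and the use of moments to remove a weight from the dissipation, are both taken from \cite{GGIV}. The published version of that paper bounds the dissipation from below by keeping the long range collisions, at the price of an error term (see section 2 of \cite{GIJV}). We keep instead the collisions between $\{f>\ka\}$ and $\{f\le\ka\}$. This leaves no error term, and calls only for the classical ellipticity argument of \cite{DV,Silvestre}. The propagation of moments, known from \cite{Desv}, then follows in a few lines.

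The next statement replaces both iterations of \cite{GGIV}. It is the counterpart of Leray's lower bound \cite{Leray} for a solution of the Navier--Stokes equations approaching a singular time.

\begin{Prop}\label{P-Lower}
Let $f$ be $(q,K)$-admissible on $(0,T)\times\bR^3$. Let $0<r\le1/(32K^2)$ and $0\le t_0\le T-3r$. If
$$
\|f\|_{L^\infty((t_0+2r,t_0+3r)\times\bR^3)}>1/r\,,
$$
then $E(t,K)\ge c\,r^{s-1}$ for a.e. $t\in(t_0,t_0+r)$, where $c>0$ depends only on $q$ and $K$.
\end{Prop}

The idea is to let the level rise according to $\ka'=2K\ka^2$. By \eqref{dHdk}, this turns the source term in \eqref{TE} into an absorption term. Absorption and dissipation together drive a small truncated entropy to zero in finite time, and $H(t,\ka)=0$ means exactly that $f(t,\cdot)\le\ka$. Time-dependent levels have been used for $L^\infty$ bounds on the Boltzmann equation by Ouyang and Silvestre \cite{OS}, whose ideas also enter \cite{GIS}. Proving extinction by an interpolation inequality in the style of Nash \cite{Nash} is a classical energy method \cite{ADS}.

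\begin{Thm}\label{T-Main}
Let $q\in(\tfrac65,2)$ and $K\ge1$. Let $f$ be the limit in $\cD'((0,T)\times\bR^3)$ of a sequence of $(q,K)$-admissible functions. Then $\bS[f]\cap(0,T]$ has upper box dimension, and hence Hausdorff dimension, at most $s=\frac q{5q-6}$.
\end{Thm}

The proof is a count of intervals, as in the work of Robinson and Sadowski \cite{RS} on the Navier--Stokes equations. The Main Theorem follows by letting $q\to2$.

Theorem \ref{T-Main} also covers the suitable solutions of \cite{GGIV}, however they are constructed. Such a solution, with exponent $q$, satisfies the time-integrated form of \eqref{TE} for all $\ka\ge1$, with $\|\nabla_v(f^{1/q}-\ka^{1/q})_+\|^2_{L^q}$ in place of $E$. Since $H(\cdot,1)$ and $G(\cdot,1)$ are bounded, the Sobolev inequality shows that it is $(q,K)$-admissible for $K$ large, and the theorem applies to the constant sequence. Exactly as in section 6 of \cite{GGIV}, the value $\tfrac12$ is reached by using the inequality for $q$ arbitrarily close to $2$.

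Propositions \ref{P-Adm} and \ref{P-Lower} are proved in sections \ref{S-Adm} and \ref{S-Lower}. Theorem \ref{T-Main} and the Main Theorem are proved in section \ref{S-Main}.

\section{Proof of Proposition \ref{P-Adm}}\label{S-Adm}

In this section we write $f$ for $f^n$, and we omit the variable $t\in[0,T]$ when possible. The constants $c,C>0$ may depend on $T$, $q$ and $f_{in}$, but not on $n$, $t$ or $\ka$. A direct computation gives, in the sense of distributions,
\begin{equation}\label{Diva}
b_n(z):=\Div a_n(z)=-2\min(n|z|,1)\frac z{|z|^3}\,,\qquad-\Div b_n(z)=\frac{2n}{|z|^2}\indc_{n|z|<1}\,.
\end{equation}
In particular, $-\Div b_n$ is nonnegative and has integral $8\pi$.

\smallskip
\noindent
\textit{Step 1: Diffusion generated by the low values of $f$.} Choose $R\ge1$, then $\ka_0>1$, then $\delta\in(0,1)$, so that each of the numbers $L/R^2$, $L/\ln\ka_0$ and $2\pi R\delta^2\ka_0$ is at most $m_0/4$. By \eqref{Hydro}, the function $f\indc_{f\le\ka_0}$ has mass at least $m_0/2$ in the ball $B_R$.

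Fix $v\in\bR^3$ and a unit vector $e$. The points of $B_R$ within distance $\delta$ of the line $v+\bR e$ form a set of volume at most $2\pi R\delta^2$. They carry at most $m_0/4$ of this mass. For any other $w\in B_R$, the vector $z=v-w$ satisfies $\delta\le|z\times e|\le|z|\le R+|v|$, so that
$$
e\cdot a_n(z)e=\min(n|z|,1)\frac{|z\times e|^2}{|z|^3}\ge\frac{\delta^3}{(R+|v|)^3}\,.
$$
Therefore
\begin{equation}\label{Ell}
a_n\star(f\indc_{f\le\ka})(v)\ge c\,\jv^{-3}I\qquad\text{ for all }\ka\ge\ka_0\,.
\end{equation}

\smallskip
\noindent
\textit{Step 2: The truncated entropy.} Let $\ka\ge\ka_0$, and set
$$
\Omega:=\{f>\ka\}\,,\qquad g:=(f-\ka)_+\,,\qquad X:=\nabla\ln_+(f/\ka)=\indc_\Omega\frac{\nabla f}f\,,
$$
$$
D(t,\ka):=\int_\Omega\jv^{-3}\frac{|\nabla f|^2}f\,dv\,.
$$
Multiply \eqref{LCn} by $\ln_+(f/\ka)$, integrate in $v$, and discard the nonpositive contribution of the Laplacian. Since $fX=\nabla g$ and $\nabla f=fX+\nabla\min(f,\ka)$, we obtain
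$$
\begin{aligned}
\partial_tH(t,\ka)\le&-\iint_{\Omega\times\bR^3}f(v)f(w)\,X(v)\cdot a_n(v-w)\big(X(v)-X(w)\big)\,dvdw
\\
&+\int_{\bR^3}\nabla g\cdot\big(a_n\star\nabla\min(f,\ka)\big)\,dv\,.
\end{aligned}
$$
Split the double integral according to whether $w\in\Omega$. By symmetry, the part over $\Omega\times\Omega$ equals
$$
\tfrac12\iint_{\Omega\times\Omega}f(v)f(w)\,a_n(v-w):\big(X(v)-X(w)\big)^{\otimes2}dvdw\ge0\,.
$$
In the remaining part $X(w)=0$, so this part is at least $cD(t,\ka)$ by \eqref{Ell}. Two integrations by parts and \eqref{Diva} show that the last integral equals
$$
\int_{\bR^3}g\,\big((-\Div b_n)\star\min(f,\ka)\big)\,dv\le8\pi\ka\,G(t,\ka)\,.
$$
Hence
\begin{equation}\label{TEw}
\partial_tH(t,\ka)+cD(t,\ka)\le8\pi\ka\,G(t,\ka)\qquad\text{ for all }\ka\ge\ka_0\,.
\end{equation}
By \eqref{Hydro}, both $H(t,\ka_0)$ and $G(t,\ka_0)$ lie in $[0,L]$. Integrating \eqref{TEw} gives
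\begin{equation}\label{IntD}
\int_0^TD(t,\ka_0)\,dt\le C\,.
\end{equation}

\smallskip
\noindent
\textit{Step 3: Moments.} Let $k:=\frac{3q}{2-q}$, $\phi(v):=\jv^k$ and $M(t):=\int f\phi\,dv$. Since $b_n$ is odd,
$$
\begin{aligned}
M'(t)=&\int_{\bR^3}f\,\big(\tfrac1nI+a_n\star f\big):\nabla^2\phi\,dv
\\
&+\iint_{\bR^6}f(v)f(w)\,b_n(v-w)\cdot\big(\nabla\phi(v)-\nabla\phi(w)\big)\,dvdw\,.
\end{aligned}
$$
The double integral is nonpositive, because $\phi$ is convex and $b_n(z)$ is a negative multiple of $z$. Thus
$$
M'(t)\le C\int_{\bR^3}f(v)\jv^{k-2}\big(1+U(v)\big)\,dv\,,\qquad\text{ where }U:=\frac1{|\cdot|}\star f\,.
$$
To bound $U$, let $g_0:=(f-\ka_0)_+$. Integrate $g_0(v+z)$ against the identity
$$
\Div_z\left((1-|z|)\frac z{|z|}\right)=\frac2{|z|}-3
$$
over $|z|<1$. Together with the Cauchy--Schwarz inequality, this yields
$$
2\int_{|z|<1}\frac{g_0(v+z)}{|z|}\,dz\le3L+\int_{|z|<1}|\nabla g_0(v+z)|\,dz\le3L+C\jv^{3/2}D(t,\ka_0)^{1/2}\,.
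$$
The region $|z|\ge1$ contributes at most $L$ to $U(v)$, and $\min(f,\ka_0)$ contributes at most $2\pi\ka_0$ on $|z|<1$. Hence $U(v)\le C(1+\jv^{3/2}D(t,\ka_0)^{1/2})$. Since $\tfrac32\le2$, we arrive at
$$
M'(t)\le C\big(1+D(t,\ka_0)^{1/2}\big)M(t)\,.
$$
Gronwall's lemma and \eqref{IntD} show that $M\le C$ on $[0,T]$.

\smallskip
\noindent
\textit{Step 4: Removing the weight.} For $\ka\ge\ka_0$, the function $u:=(f^{1/q}-\ka^{1/q})_+$ satisfies
$$
|\nabla u|^q=q^{-q}\left(\indc_{f>\ka}\jv^{-3}\frac{|\nabla f|^2}f\right)^{q/2}\big(\jv^kf\big)^{1-q/2}\,.
$$
By the Sobolev and H\"older inequalities, and by Step 3,
$$
E(t,\ka)\le C\|\nabla u\|_{L^q(\bR^3)}^2\le CM(t)^{3/k}D(t,\ka)\le CD(t,\ka)\,.
$$
Inserting this in \eqref{TEw} and \eqref{IntD} shows that $f^n$ is $(q,K)$-admissible for some $K\ge\ka_0$ independent of $n$. \qed

\section{Proof of Proposition \ref{P-Lower}}\label{S-Lower}

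The constants $c,C>0$ now depend only on $q$ and $K$. For $t\in(t_0,t_0+3r)$, set
$$
\ka(t):=\frac1{2K(t_0+4r-t)}\,,\qquad\text{ so that }\quad\ka'=2K\ka^2\quad\text{ and }\quad4K\le\frac1{8Kr}\le\ka\le\frac1r\,.
$$
We follow the two quantities
$$
y(t):=H(t,\ka(t))\,,\qquad Z(t):=\ka(t)G(t,\ka(t))+E(t,\ka(t))\,.
$$

\smallskip
\noindent
\textit{Step 1: Moving the level.} We claim that
\begin{equation}\label{yZ}
y'\le-Z/K\qquad\text{ in }\cD'(t_0,t_0+3r)\,.
\end{equation}
For smooth $f$, this is the chain rule applied to \eqref{dHdk} and \eqref{TE}. In general, take $0\le\varphi\in C_c^\infty(t_0,t_0+3r)$ and a mollifier $\rho_\eps\ge0$ supported in $(-\eps,\eps)$, with $\eps<K$. Test \eqref{TE} at the level $\ell$ against $\varphi(t)\rho_\eps(\ell-\ka(t))$, and integrate in $\ell$. In the term containing $\rho_\eps'$, integrate by parts in $\ell$ using \eqref{dHdk}. The result is
$$
\iint\left[-H\varphi'+\left(\Big(\frac{\ka'(t)}\ell-K\ell\Big)G+\frac EK\right)\varphi\right]\rho_\eps(\ell-\ka(t))\,d\ell dt\le0\,,
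$$
with $H$, $G$ and $E$ evaluated at $(t,\ell)$. For a.e. $t$, these functions are continuous in $\ell$. They are dominated by their values at $\ell=K$, which are integrable in $t$. We may therefore let $\eps\to0$. Since $\ka'/\ka-K\ka=K\ka$ and $K\ge1$, this proves \eqref{yZ}.

\smallskip
\noindent
\textit{Step 2: Closing the inequality.} Set $\mu:=\frac12-\frac1{q^*}=\frac56-\frac1q$, so that $\mu>0$ and $s=\frac1{6\mu}$. One has
$$
h_+(z)\le C(z-1)^{1-1/q^*}(z^{1/q}-1)\qquad\text{ for all }z\ge1\,.
$$
Indeed, as $z\to1$, the left hand side vanishes to order $2$ and the right hand side to order $2-1/q^*$. As $z\to\infty$, they grow like $z\ln z$ and $z^{4/3}$ respectively. Take $z=f/\ka$, multiply by $\ka$, integrate in $v$ and apply H\"older's inequality:
$$
H\le C\ka^{-1/3}G^{1-1/q^*}E^{1/2}=C\ka^{-5/6-\mu}(\ka G)^{1/2+\mu}E^{1/2}\,.
$$
Since $\ka(t)\ge1/(8Kr)$, it follows that $y\le Cr^{-1/6}(rZ)^{1+\mu}$. Then \eqref{yZ} gives
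\begin{equation}\label{ODE}
y'\le-\frac cr\big(r^{1/6}y\big)^{\frac1{1+\mu}}\,.
\end{equation}

\smallskip
\noindent
\textit{Step 3: Extinction.} By \eqref{ODE}, after modification on a null set, $y$ is nonincreasing and its pointwise derivative satisfies \eqref{ODE} almost everywhere. By assumption, $f>1/r\ge\ka(t)$ on a subset of $(t_0+2r,t_0+3r)\times\bR^3$ of positive measure. Hence $y$ does not vanish a.e. on $(t_0+2r,t_0+3r)$, and by monotonicity $y>0$ on $(t_0,t_0+2r]$. On this interval, the nonincreasing function $Y:=y^{\mu/(1+\mu)}$ satisfies
$$
Y'\le-\frac cr\,r^{\frac1{6(1+\mu)}}\quad\text{ a.e.}
$$
For $t\in(t_0,t_0+r)$, we deduce that
$$
Y(t)\ge-\int_{t_0+r}^{t_0+2r}Y'(\tau)\,d\tau\ge c\,r^{\frac1{6(1+\mu)}}\,,
$$
that is,
\begin{equation}\label{yLower}
y(t)\ge c\,r^{\frac1{6\mu}}=c\,r^s\,.
\end{equation}

\smallskip
\noindent
\textit{Step 4: Returning to the level $K$.} Since $q^*/q=1+q^*/3>1$, one has $h_+(z)\le Cz^{q^*/q}$. Wherever $f>\ka(t)\ge4K$, one also has $f^{1/q}\le2(f^{1/q}-K^{1/q})$. Therefore, for a.e. $t$,
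$$
y(t)\le C\ka(t)^{-q^*/3}\int_{f>\ka(t)}f^{q^*/q}\,dv\le Cr^{q^*/3}E(t,K)^{q^*/2}\,.
$$
Comparing with \eqref{yLower}, and using $2s/q^*=s(1-2\mu)=s-\frac13$, we conclude that
$$
E(t,K)\ge c\,r^{2s/q^*-2/3}=c\,r^{s-1}\qquad\text{ for a.e. }t\in(t_0,t_0+r)\,.
$$
This proves the proposition. \qed

\section{Proof of Theorem \ref{T-Main} and of the Main Theorem}\label{S-Main}

Let $f^n$ be $(q,K)$-admissible functions converging to $f$ in the sense of distributions, and let $E^n$ be the quantity $E$ attached to $f^n$. Take an integer $N\ge3$ so large that $r:=T/N\le1/(32K^2)$. Set $I_j:=((j-1)r,jr]$ and
$$
J:=\big\{j\in\{3,\dots,N\}\,:\,\|f\|_{L^\infty(I_j\times\bR^3)}>1/r\big\}\,.
$$
An interval $I_j$ which contains a singular time of $f$ satisfies $j\le2$ or $j\in J$.

The $L^\infty$ norm is lower semicontinuous under convergence in the sense of distributions, and $J$ is finite. Hence there is a single $n$ such that $\|f^n\|_{L^\infty(I_j\times\bR^3)}>1/r$ for all $j\in J$. Applying Proposition \ref{P-Lower} to this $f^n$, with $t_0=(j-3)r$, we find that
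$$
c\,r^s\,\#J\le\sum_{j\in J}\int_{I_{j-2}}E^n(t,K)\,dt\le\int_0^TE^n(t,K)\,dt\le K\,.
$$
Thus, for all large $N$, the set $\bS[f]\cap(0,T]$ is covered by at most $2+Kc^{-1}r^{-s}$ intervals of length $r=T/N$. Its upper box dimension and its Hausdorff dimension are therefore at most $s$. This proves Theorem \ref{T-Main}.

Finally, let $f$ be as in the Main Theorem. By Proposition \ref{P-Adm}, Theorem \ref{T-Main} applies to $f$ for every $T>0$ and every $q\in(\tfrac65,2)$. Since $\frac q{5q-6}\to\frac12$ as $q\to2$, the set $\bS[f]\cap(0,T]$ has upper box dimension at most $\tfrac12$. As a countable union of such sets, $\bS[f]$ has Hausdorff dimension at most $\tfrac12$. \qed

\end{document}
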